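\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsthm,amsmath}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\qbin}[2]{\begin{bmatrix} #1 \\ #2 \end{bmatrix}}
\newcommand{\dg}[1]{\langle #1 \rangle}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[The $q$-binomial theorem and quantum $q$-series identities]{The $q$-binomial theorem and the quantum $q$-series identities of Dousse and Lovejoy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of four families of multisum identities at roots of unity, which Dousse and Lovejoy obtained using Bailey pairs. The only result we quote is the $q$-binomial theorem. Two of the families follow by inserting one summation and evaluating another. The other two are specializations of a polynomial identity valid for all $q$.
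\end{abstract}

\maketitle

\section{Introduction}

For integers $0 \leq k \leq n$, write
\[
(a)_n = (a;q)_n = \prod_{j=0}^{n-1}(1-aq^j)
\qquad \text{and} \qquad
\qbin{n}{k} = \qbin{n}{k}_q = \frac{(q)_n}{(q)_k(q)_{n-k}}.
\]
The last expression is a polynomial in $q$, and is evaluated as such at roots of unity. A \emph{quantum $q$-series identity} is an equality of $q$-series that holds at roots of unity, though not inside the unit disk. Two basic examples are
\begin{align}
\sum_{n \geq 0} (-1)^n(q^{-1};q^{-1})_n &= \sum_{n \geq 0} (q^2;q^2)_{n}q^{n+1}, \label{Cohen} \\
\sum_{n \geq 0} (q^{-1};q^{-1})_n &= \sum_{n \geq 0} (q)_n^2q^{n+1}. \label{BOPR}
\end{align}
The first is due to Cohen \cite{Co}, who also stated companions for roots of even and of odd order. The second is due to Bryson, Ono, Pitman, and Rhoades \cite{BOPR}. Lovejoy \cite{Lo} derived these identities, and many more, from classical $q$-hypergeometric transformations. Multisum extensions of \eqref{BOPR} were found through colored Jones polynomials by Hikami and Lovejoy \cite{HL} and by Lovejoy and Osburn \cite{LO}.

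Dousse and Lovejoy \cite[Theorems 1.1--1.4]{DL} showed that each of \eqref{Cohen}, its two companions, and \eqref{BOPR} is the first member of an infinite family. To state their results, for $n_r \geq \cdots \geq n_1 \geq 0$ we abbreviate
\[
W_r(q) = \prod_{i=1}^{r-1} q^{n_i^2+n_i} \qbin{n_{i+1}}{n_i}_q.
\]

\begin{theorem} \label{thm1}
If $m \geq 1$ and $q$ is a root of unity, then
\[
\sum_{n_m \geq \cdots \geq n_1 \geq 0} (q)_{n_m}(-1)^{n_1}q^{-\binom{n_1+1}{2}} W_m(q)
= \sum_{n_m \geq \cdots \geq n_1 \geq 0} (q)_{n_m}(q)_{n_1}q^{n_m+1} W_m(q).
\]
\end{theorem}

\begin{theorem} \label{thm2}
If $m \geq 1$ and $q$ is a root of unity of even order, then
\begin{align*}
&\sum_{n_m \geq \cdots \geq n_1 \geq 0} (-q)_{n_m}(q)_{n_1}q^{n_m+1} W_m(q) \\
&\qquad = -\sum_{n_m \geq \cdots \geq n_1 \geq 0} (-q)_{n_m}(-1)^{n_m+n_1}q^{-\binom{n_1+1}{2}} W_m(q).
\end{align*}
\end{theorem}

\begin{theorem} \label{thm3}
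If $m \geq 1$ and $q$ is a primitive $N$th root of unity, then
\begin{align*}
&\sum_{N-1 \geq n_{2m-1} \geq \cdots \geq n_1 \geq 0} (-q^{n_1+1})_{n_{2m-1}-n_1}(-1)^{n_{2m-1}}(q)_{n_1} W_{2m-1}(q) \\
&\qquad = \sum_{N-1 \geq n_m \geq \cdots \geq n_1 \geq 0} (-q^{2n_1+2})_{2n_m-2n_1}(-1)^{n_m}q^{-(n_m+1)^2}(q^2;q^2)_{n_1} W_m(q^2).
\end{align*}
\end{theorem}

\begin{theorem} \label{thm4}
If $m \geq 1$ and $q$ is a primitive $N$th root of unity with $N$ odd, then
\begin{align*}
&\sum_{N-1 \geq n_m \geq \cdots \geq n_1 \geq 0} (-q^{2n_1+2})_{2n_m-2n_1}(-1)^{n_m}q^{-(n_m+1)^2}(q^2;q^2)_{n_1} W_m(q^2) \\
&\qquad = \sum_{N-1 \geq n_m \geq \cdots \geq n_1 \geq 0} (-q^{2n_1+1})_{2n_m-2n_1}(-1)^{n_m}q^{-n_m^2}(q;q^2)_{n_1} W_m(q^2).
\end{align*}
\end{theorem}

The proofs in \cite{DL}, which are the only earlier ones we know of, convert each side into a truncated indefinite theta series. They rest on the Bailey lemma, two changes of base of Bressoud, Ismail, and Stanton \cite{BIS}, five Bailey pairs with quadratic forms, and l'H\^opital's rule. The Bailey pair method has since been applied to Witten--Reshetikhin--Turaev invariants \cite{LOS}.

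Here we compare the two sides directly, quoting only the $q$-binomial theorem. For Theorems \ref{thm1} and \ref{thm2}, we expand $(q)_{n_1}$, which adds a summation at one end of the multisum, and then evaluate the summation at the other end. This gives both theorems at once, with a free parameter (Proposition \ref{prop1}). Theorems \ref{thm3} and \ref{thm4} are values of an identity between three polynomials (Proposition \ref{prop2}), so no limits are needed. The theta series expressions of \cite{DL}, which are of independent interest, are neither used nor recovered.

Section 2 contains three lemmas. The first is all that is needed for Theorems \ref{thm1} and \ref{thm2}, which are proved in Section 3. The other two are used in Section 4 to prove Theorems \ref{thm3} and \ref{thm4}.

\section{The $q$-binomial theorem}

We use the $q$-binomial theorem in its infinite and finite forms \cite[(II.3), (II.4)]{GR},
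\begin{align}
\sum_{n \geq 0} \frac{(a)_n}{(q)_n}x^n &= \frac{(ax)_\infty}{(x)_\infty} \qquad (|q|, |x| < 1), \label{infinite} \\
\sum_{k=0}^n \qbin{n}{k} q^{\binom{k}{2}}(-x)^k &= (x)_n. \label{finite}
\end{align}
Our first lemma is a case of the $q$-Chu--Vandermonde sum \cite[(II.6)]{GR} at a root of unity. We include a proof.

\begin{lemma} \label{lemsum}
If $q$ is a primitive $N$th root of unity and $0 \leq k \leq N-1$, then, as polynomials in $a$,
\[
\sum_{n=k}^{N-1} (aq)_n q^{n+1} \, q^{k^2+k}\qbin{n}{k} = a^{N-1-k}(aq)_k.
\]
\end{lemma}

\begin{proof}
For $0 \leq M \leq N-1$, put
\[
f_M(b) = \sum_{j=0}^M \frac{(q^{-M})_j(b)_j}{(q)_j}q^j.
\]
For $M \geq 1$, the relation $(q^{-M})_j = (q^{1-M})_j - q^{-M}(1-q^j)(q^{1-M})_{j-1}$, where $j \geq 1$, gives
\[
f_M(b) = f_{M-1}(b) - q^{1-M}(1-b)f_{M-1}(bq).
\]
Since $f_0 = 1$, induction shows that $f_M(b) = b^M$. Now take $M = N-1-k$, so that $q^{-M} = q^{k+1}$. With $n = k+j$, the sum in the lemma becomes
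\[
q^{(k+1)^2}(aq)_k f_M(aq^{k+1}) = q^{(k+1)N}a^M(aq)_k = a^M(aq)_k. \qedhere
\]
\end{proof}

In the rest of this section $0<q<1$. All matrices are lower triangular, with entries indexed by $n \geq k \geq 0$, so all products involve only finite sums. We write $\dg{c_n}$ for the diagonal matrix with entries $c_0, c_1, \dots$. Let
\[
E = \left(\frac{1}{(q)_{n-k}}\right), \quad
F = \left(\frac{1}{(q^2;q^2)_{n-k}}\right), \quad
G = \dg{q^{\binom{n+1}{2}}}, \quad Z = \dg{q^n}, \quad T = EG^2.
\]
The three multisums in Theorems \ref{thm3} and \ref{thm4} will correspond to the three rows below:
\begin{align*}
D &= \dg{(-q)_n}, & P &= DEG^2D^{-1}, & V &= D^{-1}EG, \\
D_+ &= \dg{(-q^2)_{2n}}, & P_+ &= D_+FG^4D_+^{-1}, & V_+ &= ZFZ^{-1}, \\
D_- &= \dg{(-q)_{2n}}, & P_- &= D_-FG^4D_-^{-1}, & V_- &= FZ.
\end{align*}
Identify a column vector $(c_n)$ with the series $\sum c_nx^n$. By \eqref{infinite} with $a=0$, the matrices $E$, $F$, and $V_+$ act as multiplication by $1/(x)_\infty$, $1/(x;q^2)_\infty$, and $1/(qx;q^2)_\infty$, respectively. Hence
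\begin{equation} \label{evenodd}
E = FV_+ = V_+F.
\end{equation}

\begin{lemma} \label{lemstep}
We have $VP = TV$ and $V_\pm P_\pm = T^2V_\pm$.
\end{lemma}

\begin{proof}
For $a>0$, equation \eqref{finite} with $x = -aq^{k+1}$ gives
\[
\frac{(-aq^{k+1})_{n-k}\,q^{\binom{k+1}{2}}}{(q)_{n-k}} = \sum_{j=k}^n \frac{q^{\binom{j+1}{2}}a^{j-k}}{(q)_{n-j}(q)_{j-k}},
\]
or in matrix form,
\begin{equation} \label{key}
\dg{(-aq)_n}\,EG\,\dg{(-aq)_n}^{-1} = EG\,\dg{a^n}E\dg{a^{-n}}.
\end{equation}
Setting $a=1$ and multiplying on the right by $G$, we find
\begin{equation} \label{square}
P = (EG)^2.
\end{equation}
Thus $P$ commutes with $EG$, and $VP = D^{-1}PEG = TV$.

Replacing $q$ by $q^2$ turns $E$ into $F$ and $G$ into $G^2$. Note that
\[
D_\pm = \dg{(-q^{2\pm1};q^2)_n}\dg{(-q^2;q^2)_n}.
\]
Apply \eqref{square} in base $q^2$, and then \eqref{key} in base $q^2$ with $a = q^{\pm1}$. This gives
\[
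P_\pm = \dg{(-q^{2\pm1};q^2)_n}\,(FG^2)^2\,\dg{(-q^{2\pm1};q^2)_n}^{-1} = R_\pm^2,
\quad \text{where } R_\pm = FG^2Z^{\pm1}FZ^{\mp1}.
\]
Since $G$ and $Z$ commute, \eqref{evenodd} shows that
\[
V_+R_+ = (V_+F)G^2V_+ = TV_+
\qquad \text{and} \qquad
V_-R_- = (FV_+)G^2V_- = TV_-.
\]
Using each of these twice completes the proof.
\end{proof}

Lemma \ref{lemstep} is implicit in the work of Bressoud, Ismail, and Stanton \cite{BIS}. The matrices $T$, $VD$, $V_+D_+$, and $V_-D_-$ describe the action on $\beta_n$ of their transformations (S1), (S2), (D1), and (D4) with $a=q$. In particular, \eqref{square} is their relation (S2)(S2) = (S1). The proof above replaces the theory of Bailey pairs by \eqref{evenodd} and \eqref{key}. For the use of matrices in this subject, see also \cite{AAB}.

\begin{lemma} \label{lemstart}
Let $\one$ be the vector with all entries $1$, and let $w$ be the vector with entries $(q;q^2)_n/(q^2;q^2)_n$. Then $V\one = V_+\one = V_-w$.
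\end{lemma}

\begin{proof}
Put $s_n = (EG\one)_n = \sum_{k=0}^n q^{\binom{k+1}{2}}/(q)_{n-k}$. For $n \geq 1$, subtracting term by term gives
\[
s_n - s_{n-1} = \sum_{k=0}^n \frac{q^{\binom{k+1}{2}+n-k}}{(q)_{n-k}} = \frac{q^n}{(q)_n} + q^ns_{n-1},
\]
that is,
\[
\frac{s_n}{(-q)_n} = \frac{s_{n-1}}{(-q)_{n-1}} + \frac{q^n}{(q^2;q^2)_n}.
\]
As $s_0=1$, we get $(V\one)_n = \sum_{j=0}^n q^j/(q^2;q^2)_j = (V_+\one)_n$. For the second equality, \eqref{infinite} gives
\[
V_-w = \frac{1}{(x;q^2)_\infty} \cdot \frac{(q^2x;q^2)_\infty}{(qx;q^2)_\infty} = \frac{1}{(qx;q^2)_\infty} \cdot \frac{1}{1-x} = V_+\one. \qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}

Both theorems are contained in the next result. Its case $m=1$ is a special case of \cite[(2.3)]{Lo}, with $q$ replaced by $q^{-1}$.

\begin{proposition} \label{prop1}
If $m \geq 1$ and $q$ is a primitive $N$th root of unity, then, as polynomials in $a$,
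\begin{align*}
&\sum_{N-1 \geq n_m \geq \cdots \geq n_1 \geq 0} (aq)_{n_m}(q)_{n_1}q^{n_m+1} W_m(q) \\
&\qquad = \sum_{N-1 \geq n_m \geq \cdots \geq n_1 \geq 0} a^{N-1-n_m}(aq)_{n_m}(-1)^{n_1}q^{-\binom{n_1+1}{2}} W_m(q).
\end{align*}
\end{proposition}

\begin{proof}
By \eqref{finite} with $x=q$,
\[
(q)_{n_1} = \sum_{n_0=0}^{n_1} (-1)^{n_0}q^{-\binom{n_0+1}{2}} \, q^{n_0^2+n_0}\qbin{n_1}{n_0}.
\]
The left-hand side of the proposition is therefore
\[
\sum_{N-1 \geq n_m \geq \cdots \geq n_0 \geq 0} (aq)_{n_m}q^{n_m+1}(-1)^{n_0}q^{-\binom{n_0+1}{2}} \prod_{i=0}^{m-1} q^{n_i^2+n_i}\qbin{n_{i+1}}{n_i}.
\]
Summing over $n_m$ by Lemma \ref{lemsum}, with $k = n_{m-1}$, leaves
\[
\sum_{N-1 \geq n_{m-1} \geq \cdots \geq n_0 \geq 0} a^{N-1-n_{m-1}}(aq)_{n_{m-1}}(-1)^{n_0}q^{-\binom{n_0+1}{2}} \prod_{i=0}^{m-2} q^{n_i^2+n_i}\qbin{n_{i+1}}{n_i}.
\]
After renaming $n_i$ as $n_{i+1}$, this is the right-hand side.
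\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Let $N$ be the order of $q$. Take $a=1$ in Proposition \ref{prop1} for Theorem \ref{thm1}. Take $a=-1$ for Theorem \ref{thm2}, where $N$ is even and so $a^{N-1-n_m} = -(-1)^{n_m}$. In both cases $(aq)_{n_m} = 0$ for $n_m \geq N$, so the upper bound on $n_m$ may be dropped.
\end{proof}

\section{Proofs of Theorems \ref{thm3} and \ref{thm4}}

We first prove an identity in which $q$ is arbitrary.

\begin{proposition} \label{prop2}
For $m \geq 1$ and $n \geq 0$, the following three polynomials in $q$ are equal:
\begin{align*}
A &= \sum_{n \geq n_{2m-1} \geq \cdots \geq n_1 \geq 0} q^{\binom{n_{2m-1}+1}{2}}\qbin{n}{n_{2m-1}} (-q^{n_1+1})_{n_{2m-1}-n_1}(q)_{n_1} W_{2m-1}(q), \\
B &= \sum_{n \geq n_m \geq \cdots \geq n_1 \geq 0} q^{n-n_m}\qbin{n}{n_m}_{q^2} (-q^{2n_1+2})_{2n_m-2n_1}(q^2;q^2)_{n_1} W_m(q^2), \\
C &= \sum_{n \geq n_m \geq \cdots \geq n_1 \geq 0} q^{n_m}\qbin{n}{n_m}_{q^2} (-q^{2n_1+1})_{2n_m-2n_1}(q;q^2)_{n_1} W_m(q^2).
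\end{align*}
\end{proposition}

\begin{proof}
It is enough to treat $0<q<1$. The product defining $W_r$ telescopes:
\begin{equation} \label{telescope}
(q)_{n_1}W_r(q) = (q)_{n_r}\prod_{i=1}^{r-1} \frac{q^{n_i^2+n_i}}{(q)_{n_{i+1}-n_i}}.
\end{equation}
The $i$th factor on the right is the $(n_{i+1},n_i)$ entry of $EG^2$, and in base $q^2$ it is that of $FG^4$. Moreover,
\[
(-q^{k+1})_{j-k} = \frac{(-q)_j}{(-q)_k}, \qquad
(-q^{2k+2})_{2j-2k} = \frac{(-q^2)_{2j}}{(-q^2)_{2k}}, \qquad
(-q^{2k+1})_{2j-2k} = \frac{(-q)_{2j}}{(-q)_{2k}},
\]
so these factors amount to conjugation by $D$, $D_+$, and $D_-$. Since $(q)_n = (q^2;q^2)_n/(-q)_n$, it follows that $A$, $B$, and $C$ are $(q^2;q^2)_n$ times the $n$th entries of
\[
VP^{2m-2}\one, \qquad V_+P_+^{m-1}\one, \qquad V_-P_-^{m-1}w,
\]
respectively. By Lemma \ref{lemstep}, these vectors are
\[
T^{2m-2}V\one, \qquad T^{2m-2}V_+\one, \qquad T^{2m-2}V_-w,
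\]
and by Lemma \ref{lemstart} they coincide.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm3} and \ref{thm4}]
In Proposition \ref{prop2}, let $n = N-1$ and let $q$ be a primitive $N$th root of unity. If $p$ is a root of unity whose order $d$ divides $N$, then
\[
\qbin{N-1}{k}_p = \prod_{j=1}^k \frac{1-p^{-j}}{1-p^j} = (-1)^kp^{-\binom{k+1}{2}} \qquad (0 \leq k < d).
\]
Taking $p=q$ shows that $A$ is the left-hand side of Theorem \ref{thm3}. Taking $p=q^2$ shows that, for $k$ less than the order of $q^2$,
\begin{equation} \label{weights}
q^{N-1-k}\qbin{N-1}{k}_{q^2} = (-1)^kq^{-(k+1)^2}
\qquad \text{and} \qquad
q^k\qbin{N-1}{k}_{q^2} = (-1)^kq^{-k^2}.
\end{equation}

If $N$ is odd, then \eqref{weights} holds for all $k \leq N-1$. Thus $A=B$ is Theorem \ref{thm3} and $B=C$ is Theorem \ref{thm4}.

If $N$ is even, then \eqref{weights} shows that $B$ and the right-hand side of Theorem \ref{thm3} have the same terms with $n_m < N/2$. To finish, we check that for $n_m \geq N/2$ their common factor
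\[
(-q^{2n_1+2})_{2n_m-2n_1}\,(q^2;q^2)_{n_1}W_m(q^2)
\]
is zero. If $n_m - n_1 \geq N/2$, then $(-q^{2n_1+2})_{2n_m-2n_1}$ contains $1+q^j$ for $N$ consecutive values of $j$, and one of these vanishes. Otherwise every difference $n_{i+1}-n_i$ is less than $N/2$. Then \eqref{telescope} in base $q^2$ has nonzero denominators, and so $(q^2;q^2)_{n_1}W_m(q^2)$ is a multiple of $(q^2;q^2)_{n_m} = 0$. Hence $A=B$ is again Theorem \ref{thm3}.
\end{proof}

The truncation at $n_m < N/2$ also occurs in \cite{DL}, where it is attributed to the two $q$-Pochhammer symbols alone. The factor $W_m(q^2)$ is needed as well, as the example $q=i$, $m=2$, $(n_1,n_2) = (1,2)$ shows.

\begin{thebibliography}{99}

\bibitem{AAB}
A.K. Agarwal, G.E. Andrews, and D.M. Bressoud, \emph{The Bailey lattice}, J. Indian Math. Soc. \textbf{51} (1987), 57--73.

\bibitem{BIS}
D. Bressoud, M.E.H. Ismail, and D. Stanton, \emph{Change of base in Bailey pairs}, Ramanujan J. \textbf{4} (2000), 435--453.

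\bibitem{BOPR}
J. Bryson, K. Ono, S. Pitman, and R.C. Rhoades, \emph{Unimodal sequences and quantum and mock modular forms}, Proc. Natl. Acad. Sci. USA \textbf{109} (2012), 16063--16067.

\bibitem{Co}
H. Cohen, \emph{$q$-identities for Maass waveforms}, Invent. Math. \textbf{91} (1988), 409--422.

\bibitem{DL}
J. Dousse and J. Lovejoy, \emph{Bailey pairs and quantum $q$-series identities. I. The classical identities}, arXiv:2509.21230.

\bibitem{GR}
G. Gasper and M. Rahman, \emph{Basic Hypergeometric Series}, 2nd ed., Cambridge University Press, Cambridge, 2004.

\bibitem{HL}
K. Hikami and J. Lovejoy, \emph{Torus knots and quantum modular forms}, Res. Math. Sci. \textbf{2} (2015); arXiv:1409.6243.

\bibitem{Lo}
J. Lovejoy, \emph{Quantum $q$-series identities}, Hardy-Ramanujan J. \textbf{44} (2021), 61--73.

\bibitem{LO}
J. Lovejoy and R. Osburn, \emph{The colored Jones polynomial and Kontsevich-Zagier series for double twist knots}, arXiv:1710.04865; part II, arXiv:1903.05060.

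\bibitem{LOS}
J. Lovejoy, R. Osburn, and M. Storzer, \emph{Bailey pairs, Eichler integrals and unified Witten-Reshetikhin-Turaev invariants}, arXiv:2605.15740.

\end{thebibliography}

\end{document}
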